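\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{A one-page proof that separation dimension\\ is linear in the maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scott and Wood proved that every graph with maximum degree $\Delta\ge1$ has separation dimension less than $20\Delta$. We give a self-contained one-page proof, using only maximum cuts, a greedy colouring and one union bound. It yields the bound $8\Delta+12\log_{3/2}\Delta$, which is less than $20\Delta$ for every $\Delta\ge1$. A small variation gives $4\Delta+O(\log\Delta)$. We also give a short proof of their second theorem, that graphs of separation dimension $3$ have bounded average degree, and lower the bound from $2^{29}$ to $20$.
\end{abstract}

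\maketitle

\section{Introduction}

Graphs are finite and simple. A linear ordering of $V(G)$ \emph{separates} two disjoint edges if both ends of one edge precede both ends of the other. The \emph{separation dimension} $\pi(G)$ is the least positive integer $d$ for which there are $d$ orderings of $V(G)$ such that every two disjoint edges are separated by at least one of them. Equivalently, it is the least $d$ for which $V(G)$ can be embedded in $\mathbb R^d$ so that every two disjoint edges are separated by an axis-parallel hyperplane.

\subsection*{Previous results}
Let $G$ have maximum degree $\Delta$. The work of Chandran, Mathew and Sivadasan~\cite{CMS} gives $\pi(G)=O(\Delta\log\log\Delta)$. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad~\cite{A15} improved this to $2^{9\log^*\Delta}\Delta$. They also showed that almost all $\Delta$-regular graphs have $\pi(G)\ge\lceil\Delta/2\rceil$, and conjectured a linear upper bound. Scott and Wood~\cite{SW} proved the conjecture in the form $\pi(G)<20\Delta$.

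To our knowledge, theirs is the best previous bound and the only previous proof of a linear bound. It is an induction on $\Delta$ for an auxiliary parameter, the strong separation dimension. The inductive step splits $V(G)$ into about $\Delta^{1/4}$ parts, using the Lov\'asz Local Lemma and the Chernoff bound, and then merges orderings of the parts and of pairs of parts. The range $\Delta\le 2^{32}$ is handled by the theorem of~\cite{CMS} together with Vizing's theorem.

\subsection*{What is new}
Our main contribution is a direct proof of the following strengthening of the Scott--Wood theorem.

\begin{theorem}\label{main}
Every graph $G$ with maximum degree $\Delta\ge1$ satisfies
\[
\pi(G)<8\Delta+12\log_{3/2}\Delta<20\Delta .
\]
\end{theorem}

The whole proof is in Section~\ref{sec:main}. It quotes no other result and treats all values of $\Delta$ alike. In particular, it needs no Local Lemma, concentration inequality, edge-colouring theorem or auxiliary parameter.

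The idea is to cover $G$ by $O(\Delta)$ star forests, and to colour the vertices with $O(\Delta^3)$ colours so that, in each forest, the colour of a vertex determines whether it can be a leaf. Then two explicit orderings per forest separate all pairs of edges that share a colour. All other pairs are separated by $O(\log\Delta)$ random orderings of the colour classes.

Two further results are not needed for Theorem~\ref{main}. Section~\ref{sec:four} varies the proof to give $\pi(G)\le4\Delta+O(\log\Delta)$. Section~\ref{sec:three} shows that graphs with $\pi(G)\le3$ have average degree less than $20$, where~\cite{SW} obtained $2^{29}$.

\subsection*{Credit for the ingredients}
The fact that deleting a maximum cut at least halves every degree is classical; see~\cite{L}. Distance-two colourings were used in~\cite{A15} to show $\pi(G)=O(\Delta^2)$. Step~3 below is the standard proof that $\pi(K_k)=O(\log k)$; see~\cite{B16}. Listing the stars of a star forest as blocks appears in~\cite{B14}. Pairs of orderings that differ by reversing the order of the classes, or the order within them, appear in~\cite{CMS,SW}. The new point is to make the colouring compatible with all the star forests at once, so that each forest costs only two orderings.

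\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $V=V(G)=\{1,\dots,n\}$. Write $N[x]$ for the set consisting of $x$ and its neighbours in~$G$.

\subsection*{Step 1: cuts}
Let $r$ be the integer with $\Delta<2^r\le2\Delta$, and let $G_0=G$. For $j=0,\dots,r-1$, choose a partition $(A_j,B_j)$ of $V$ crossed by as many edges of $G_j$ as possible. Let $H_j$ be the graph on $V$ formed by these edges, and let $G_{j+1}=G_j-E(H_j)$. At least half of the $G_j$-edges at each vertex lie in $H_j$, since otherwise moving that vertex would enlarge the cut. Hence $G_j$ and $H_j$ have maximum degree at most $\Delta/2^j$, and $G_r$ has no edges. Thus $G=H_0\cup\dots\cup H_{r-1}$.

\subsection*{Step 2: a colouring}
The $r$ cuts divide $V$ into at most $2^r\le2\Delta$ cells. Each cell is independent, since every edge crosses some cut. Each vertex has a common neighbour with fewer than $\Delta^2$ other vertices. So we can colour each cell greedily, from its own palette of $\Delta^2$ colours, so that vertices with a common neighbour get different colours. With $k=2\Delta^3$, this gives a colouring $c\colon V\to\{1,\dots,k\}$ such that
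\begin{enumerate}
\item[(a)] vertices of the same colour lie on the same side of every cut $(A_j,B_j)$;
\item[(b)] for every $x\in V$, the vertices of $N[x]$ have distinct colours.
\end{enumerate}

\subsection*{Step 3: edges with no common colour}
Take $t=\lceil12\log_{3/2}\Delta\rceil+2$ independent uniformly random orderings of the $k$ colours. Given two disjoint pairs of colours, each ordering puts one pair entirely before the other with probability $1/3$. There are $3\binom k4\le k^4/8=2\Delta^{12}$ choices of two disjoint pairs, and
\[
2\Delta^{12}(2/3)^t\le 8/9<1 .
\]
So we can fix $t$ orderings of the colours such that every two disjoint pairs are separated in one of them. List the colour classes in each of these orders, ordering each class arbitrarily. The resulting $t$ orderings of $V$ separate every two edges whose ends have four distinct colours.

\subsection*{Step 4: edges with a common colour}
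For each $j\in\{0,\dots,r-1\}$, each side $S\in\{A_j,B_j\}$ and each integer $i$ with $1\le i\le\Delta/2^j$, define $p=p_{j,S,i}\colon V\to V$ by
\[
p(z)=\begin{cases}
\text{the $i$th smallest neighbour of $z$ in $H_j$}&\text{if $z\notin S$ and $\deg_{H_j}(z)\ge i$,}\\
z&\text{otherwise.}
\end{cases}
\]
From $p$ form two orderings of $V$, by sorting the vertices $z$ lexicographically by the keys
\[
\bigl(c(p(z)),\,p(z)\bigr)\qquad\text{and}\qquad\bigl(c(p(z)),\,-p(z)\bigr)
\]
respectively, breaking ties arbitrarily. In all this gives $4\sum_{j=0}^{r-1}\lfloor\Delta/2^j\rfloor\le4(2\Delta-1)$ orderings.

Let $uv$ and $xy$ be disjoint edges whose ends do not have four distinct colours. By (b), adjacent vertices have different colours, so we may name the ends so that $c(v)=c(y)$. Choose $j$ with $uv\in E(H_j)$, let $S$ be the side containing $v$, and choose $i$ so that $p(u)=v$. By (a), $y\in S$. Hence
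\[
p(u)=p(v)=v\qquad\text{and}\qquad p(y)=y .
\]
Since $c(v)=c(y)$ and $v\ne y$, the vertex $y$ precedes $u$ and $v$ in one of the two orderings formed from $p$, and follows them in the other.

If $p(x)=y$, then $x$ has the same keys as $y$, so both orderings separate $uv$ and $xy$. Otherwise $p(x)$ and $y$ are distinct vertices of $N[x]$, so $c(p(x))\ne c(y)=c(v)$ by (b). Then $x$ either precedes $u$ and $v$ in both orderings, or follows them in both. In one of the two orderings $y$ is on the same side as $x$, and that ordering separates $uv$ and $xy$.

\medskip
Steps 3 and 4 cover all pairs of disjoint edges, so
\[
\pi(G)\le t+8\Delta-4<8\Delta+12\log_{3/2}\Delta .
\]
This is less than $20\Delta$, because $\Delta<(3/2)^\Delta$ for every positive integer $\Delta$. \qed

\section{Halving the leading constant}\label{sec:four}

The random orderings can also handle pairs of edges with exactly one common colour, by a betweenness condition also used in~\cite{SW}. This makes half of Step~4 unnecessary.

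\begin{proposition}
Every graph $G$ with maximum degree $\Delta\ge1$ satisfies
\[
\pi(G)<4\Delta+24\log_{3/2}\Delta+4 .
\]
\end{proposition}

\begin{proof}
Keep Steps 1 and 2. In Step 3, require in addition that for every colour $a$ and every two other colours, some ordering puts $a$ between the other two. A random ordering meets each such requirement with probability $1/3$. The total number of requirements is
\[
3\binom k4+3\binom k3=\frac{(k^2-1)k(k-2)}8\le\frac{k^4}8 ,
\]
so the same value of $t$ suffices. From each ordering of the colours form two orderings of $V$: one lists every class in increasing order, and the other lists every class in decreasing order. As before, these separate edges with no common colour.

Suppose that disjoint edges $uv$ and $xy$ have exactly one common colour, say $c(v)=c(y)$. Some ordering of the colours puts this colour between $c(u)$ and $c(x)$. In one of the two corresponding orderings of $V$, the four vertices appear as $u,v,y,x$ or as $x,y,v,u$. So the edges are separated.

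Now suppose that they have both colours in common, and let $uv\in E(H_j)$. We may name the ends so that $v\in B_j$ and $c(y)=c(v)$. So Step 4 is needed only with $S=B_j$, and
\[
\pi(G)\le2t+2(2\Delta-1)<4\Delta+24\log_{3/2}\Delta+4 . \qedhere
\]
\end{proof}

\section{Separation dimension three}\label{sec:three}

Scott and Wood~\cite{SW} also proved that graphs of separation dimension $3$ have average degree less than $2^{29}$, settling the first open case of a question from~\cite{A18}. Tomon and Zakharov~\cite{TZ} later showed that the average degree is unbounded in dimension $4$. The proof below keeps two devices from~\cite{SW}, namely grouping edges by direction and marking extreme edges. It avoids their use of the Erd\H{o}s--Szekeres theorem and their repeated passage to subgraphs.

\begin{theorem}
Every graph $G$ with $n\ge1$ vertices and $\pi(G)\le3$ has fewer than $10n$ edges. Consequently $G$ has average degree less than $20$ and is $20$-colourable.
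\end{theorem}

\begin{proof}
Fix orderings $<_1,<_2,<_3$ that together separate all pairs of disjoint edges. For each non-isolated vertex $b$ and each of the three orderings, mark the edges joining $b$ to its first neighbour and to its last neighbour. At most $6n$ edges are marked.

We claim that there are no distinct unmarked edges $vb$ and $vc$ such that $b$ and $c$ lie on the same side of $v$ in each ordering. Suppose that there are. In each ordering, one of $b,c$ lies between $v$ and the other. So by symmetry we may assume that $b$ lies between $v$ and $c$ in both $<_1$ and $<_2$. Since $vb$ is unmarked, $v$ is neither the first nor the last neighbour of $b$ in $<_3$. Hence $b$ has a neighbour $w$ such that $v$ lies strictly between $b$ and $w$ in $<_3$. Here $w\ne c$, since $c$ is on the same side of $v$ as $b$. The disjoint edges $vc$ and $bw$ are not separated by $<_1$ or $<_2$, where $b$ lies between $v$ and $c$. Nor are they separated by $<_3$, where $v$ lies between $b$ and $w$. This contradiction proves the claim.

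By the claim, every vertex is incident with at most $2^3=8$ unmarked edges, and the first vertex of $<_1$ with at most $4$. So fewer than $4n$ edges are unmarked, and $|E(G)|<10n$. The same bound applies to every nonempty subgraph of $G$, which therefore has a vertex of degree at most $19$. Hence $G$ is $20$-colourable.
\end{proof}

\end{document}
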